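# Non-perturbative bounds on the model C critical dynamics of random anisotropy magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the relaxation of a random anisotropy magnet coupled to a conserved density (model C) with the purely relaxational dynamics of the same magnet (model A). For a lattice sample of size $L$ with a heat bath at its surface we prove a two-sided bound on the integrated autocorrelation times. Up to logarithms it reads $\tau_A\le\tau_C\lesssim\tau_A+\gamma^2W\bar c\,(\tau_A+L^2)$, where $\gamma$ is the coupling, $W$ the time scale ratio and $\bar c$ a bound on the specific heat. No parameter has to be small, and the bound holds for every realization of the axes. Under assumptions on the statics alone it gives $z_A\le z_C\le z_A+\max(0,\alpha/\nu)$. This proves the decoupling of the conserved density for $\alpha\le0$, so far obtained only by renormalization group arguments. An exact identity shows that the integrated relaxation time of the conserved density is also controlled by the slow energy fluctuations of model A. Combined with model A scaling, it gives the exponent $z+\alpha/\nu\approx2.28$ for the cubic axis distribution, above the van Hove value 2.

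## 1. Introduction

This paper asks by how much a conserved density can slow down a critical magnet with random anisotropy. Take a relaxing $n$-component order parameter with a random easy axis at every site [1], and couple it to a scalar density that can only diffuse. This is model C [2]. Removing the density while keeping the statics gives model A.

Renormalization group (RG) theory predicts that both models have the same dynamical exponent $z$ when the specific heat exponent $\alpha$ is negative [2, 3]. The argument is local: the coupling is irrelevant near the model A fixed point. It does not show that a system with strong coupling, or with a very slow density, reaches this fixed point. Nor does it bound the relaxation time of a given sample.

For random anisotropy magnets the problem was treated by Dudka, Folk, Holovatch and Moser [4]. They took the cubic distribution of axes, whose statics is of random Ising type [5], and computed the dynamical RG function to two loops. They found $z=2.139$, the value $z_m=2$ for the conserved density, and additional peaks in the effective exponents. Their stable fixed point is almost marginal, with $\omega_\gamma=0.0018$. Their RG function is singular at infinite time scale ratio, where it gives fixed points with $z=\pm\infty$.

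As far as we know, model C has not been computed beyond two loops [6], and the available approximations disagree. The functional RG [7] finds a scaling regime that resummed perturbation theory does not confirm [8]. The best estimates for the random Ising class come from simulations of model A: $z=2.35(2)$, with $\nu=0.683(2)$ [9]. Their transfer to model C rests on the RG argument.

The rigorous results relevant here are lower bounds on relaxation times. They include Halperin's inequality [10] and the bound $z\ge2$ of Masaoka, Soejima and Watanabe [11]. The inequality $\tau_C\ge\tau_A$ is of the same variational kind. Decoupling requires a matching upper bound, which is the main result of this paper. The proof uses the standard dual variational principle for reversible processes [12] and a weighted form of Knabe's method for frustration-free Hamiltonians [13]. Its new part is an estimate of the heat released in two distant blocks in terms of static energy fluctuations.

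Section 2 defines the model. Section 3 states the bound and reduces it to an estimate within model A. Section 4 gives its asymptotic and non-asymptotic consequences, and section 5 summarizes them. The estimates are proved in the appendices.

## 2. Model equations

Let $\Lambda=\{1,\dots,L\}^d$, where $d\ge3$ and $L\ge4$ is a power of 2. Let $K=-\nabla^2$ be the lattice Laplacian with zero values outside $\Lambda$. Each site carries a spin $\varphi_x\in\mathbb R^n$ and a density $m_x\in\mathbb R$. The static functional is

$$
\mathcal H=\mathcal H_A(\varphi)+\tfrac12\sum_x\psi_x^2,\qquad \psi_x=m_x+\gamma E_x-h,\qquad E_x=\tfrac12|\varphi_x|^2, \tag{1}
$$

$$
\mathcal H_A=\tfrac12\sum_{i=1}^n(\varphi_i,K\varphi_i)+\sum_xU_x(\varphi_x),\qquad U_x=\frac\mu2|\varphi_x|^2+\frac v{4!}|\varphi_x|^4-D(\hat x_x\cdot\varphi_x)^2 . \tag{2}
$$

Here $(\cdot,\cdot)$ is the scalar product over sites and $v>0$. Expanding the square in (1) gives the lattice form of the functional of [4], with $\mu=\tilde r+\gamma h$ and $v=\tilde v-3\gamma^2$.

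The axes $\hat x_x$ are arbitrary. In fact each $U_x$ may be any polynomial of degree four with positive definite quartic part, which includes random temperatures and cubic anisotropy. The case $U_x\equiv0$ is also allowed.

The equations of motion are

$$
\partial_t\varphi_x=-\Gamma\frac{\partial\mathcal H}{\partial\varphi_x}+\theta_x,\qquad \partial_tm=-\lambda K\frac{\partial\mathcal H}{\partial m}+\theta^m . \tag{3}
$$

The white noises have covariances $2\Gamma\delta_{xy}\delta_{ij}$ and $2\lambda K_{xy}$. The density is conserved in the bulk and is exchanged with a bath only at the surface. We measure time so that $\Gamma=1$ and $\lambda=1/W$.

In equilibrium $\varphi$ has weight $e^{-\mathcal H_A}$, and the $\psi_x$ are standard Gaussian variables, independent of each other and of $\varphi$. Model A is the first equation in (3) with $\mathcal H_A$ in place of $\mathcal H$.

We write $\langle\cdot\rangle$ for the thermal average, $\|\cdot\|_p$ for the associated $L^p$ norm, and $\|\cdot\|=\|\cdot\|_2$. An overline denotes the disorder average. The letter $C$ stands for constants that depend only on $d$, unless stated otherwise.

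Let $\nabla_x=\partial/\partial\varphi_x$. The generator of model A is $-\mathcal L$, where

$$
\mathcal L=\sum_x\mathcal L_x,\qquad\mathcal L_x=\nabla_x^*\cdot\nabla_x,\qquad\nabla_x^*=-\nabla_x+\nabla_x\mathcal H_A .
$$

Its Dirichlet form is $\mathcal D(f)=\sum_x\|\nabla_xf\|^2$. The generator $-\mathcal L_C$ of model C has the form

$$
\mathcal D_C(f)=\sum_x\|\nabla_xf\|^2+W^{-1}\langle(\partial_mf,K\partial_mf)\rangle , \tag{4}
$$

with $\nabla_x$ taken at fixed $m$.

Multiplication by $e^{-\mathcal H_A/2}$ turns $\mathcal L$ into a Schrödinger operator whose potential is a polynomial with positive definite leading part. Hence $\mathcal L$ has a spectral gap $\Delta>0$. Its resolvent and semigroup preserve the class of $f$ for which $fe^{-\mathcal H_A/2}$ is a Schwartz function [14]. This justifies the integrations by parts below.

## 3. Relaxation functions

Call an observable *additive* if $g=\sum_xg_x(\varphi_x)\neq0$ with polynomials $g_x$ of zero mean. All Fourier modes of the order parameter and of the energy density are of this kind. For $s\ge0$ define

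$$
I(s)=\int_0^\infty e^{-st}\langle g(t)g(0)\rangle\,dt,\qquad\tau=I(s)/\|g\|^2, \tag{5}
$$

with a subscript $A$ or $C$ for the dynamics. At $s=0$, $\tau$ is the integrated autocorrelation time.

A *cube* always means a cell of the partition of $\Lambda$ into cubes of side $r$, where $r$ is a power of 2. The only static input is the size of the energy fluctuations in cubes $b$:

$$
X_b=|b|^{-1/2}\sum_{x\in b}\big(E_x-\langle E_x\rangle\big),\qquad Z=\max\Big\{1,\ \max_x|\varphi_x|,\ \max_b|X_b|\Big\},\qquad c_p=\|Z\|_p^2 . \tag{6}
$$

Note that $\|X_b\|^2$ is the specific heat of $b$. We also set

$$
\Theta=\max\Big\{1,\frac3{s+\Delta}\Big\}\,\frac{\|g\|_8}{\|g\|}. \tag{7}
$$

**Theorem.** *For all potentials $U_x$ as above, all $\gamma$, $W>0$, $s\ge0$, $p\ge4$ and every additive $g$,*

$$
\tau_A\le\tau_C\le\tau_A+C\gamma^2W\,c_p\,\Theta^{8/p}\,\big(\tau_A\ln^2L+L^2\big). \tag{8}
$$

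*Proof.* Put $u=(s+\mathcal L)^{-1}g$, with $\langle u\rangle=0$. Then

$$
I_A=\langle gu\rangle=s\|u\|^2+\mathcal D(u),\qquad\|\mathcal Lu\|\le\|g\| .
$$

By the spectral theorem,

$$
I_C=\sup_f\big[2\langle gf\rangle-s\|f\|^2-\mathcal D_C(f)\big]. \tag{9}
$$

The supremum may be taken over the form domain, or over smooth $f(\varphi,m)$ of compact support. The choice $f=u$ gives $I_C\ge I_A$.

For the upper bound define

$$
e_x=\varphi_x\cdot\nabla_xu .
$$

This is the rate at which the flow $\nabla u$ changes the energy at $x$. Since $\nabla_x\mathcal H=\nabla_x\mathcal H_A+\gamma\psi_x\varphi_x$, integration by parts in $\varphi$ gives

$$
\sum_x\langle\nabla_xf\cdot\nabla_xu\rangle=\langle f\mathcal Lu\rangle+\gamma\sum_x\langle f\psi_xe_x\rangle .
$$

Integration by parts in $m$ gives $\langle f\psi_xe_x\rangle=\langle e_x\,\partial f/\partial m_x\rangle$. Therefore

$$
\langle gf\rangle=s\langle uf\rangle+\sum_x\langle\nabla_xu\cdot\nabla_xf\rangle-\gamma\langle(e,\partial_mf)\rangle .
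$$

Inserting this in (9) and completing the three squares, we obtain

$$
I_C\le I_A+\gamma^2W\,\langle(e,K^{-1}e)\rangle . \tag{10}
$$

The last average refers to model A only. Appendix A proves that

$$
\langle(e,K^{-1}e)\rangle\le C\,c_p\Theta^{8/p}\big(\mathcal D(u)\ln^2L+L^2\|g\|^2\big). \tag{11}
$$

Since $\mathcal D(u)\le I_A$, (8) follows. ∎

The direct estimate $K^{-1}\le CL^2$ in (10) would give only $z_C\le z_A+2$. The point of (11) is that the diffusion time $L^2$ is added to $\tau_A$ instead of multiplying it.

## 4. Results

### 4.1. Asymptotic properties

**Order parameter.** Let $g=M=\sum_x\varphi_{x,1}$, and let $M_b$ be the same sum over a cube. We make two assumptions, both about the equilibrium state.

- **(S1)** There is $a\ge0$ such that, for each $p$, the moments $\overline{\langle|X_b|^p\rangle}$ and $\overline{\langle|\varphi_x|^p\rangle}$ are at most $L^{pa/2+o(1)}$, uniformly in $b$ and $x$.
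- **(S2)** For each $\delta\in(0,1)$, the cubes of the largest side $r\le L^{1-\delta}$ satisfy $\sum_b\|M_b\|^2/\|M\|^2\to0$ in probability. Also $\|M\|\ge1$ with probability tending to one.

Both are part of ordinary static scaling at a critical point. There the $k$th cumulant of the block energy is of order $r^d+r^{k/\nu}$. This gives (S1) with $a=\max(0,2/\nu-d)=\max(0,\alpha/\nu)$. The ratio in (S2) is of order $(r/L)^{2-\eta}$.

We take $s\le L^{-2}$ with $s+\Delta\ge L^{-q}$ for some fixed $q$. A cutoff $s=L^{-q}$ with arbitrarily large $q$ is always allowed. The value $s=0$ is allowed when the gap of model A closes at most as a power of $L$.

**Corollary.** *Assume (S1) and (S2), and fix any $\gamma$ and $W$. For every $\delta>0$, with probability tending to one as $L\to\infty$,*

$$
L^{2-\delta}\le\tau_A\le\tau_C\le L^{a+\delta}\,\tau_A . \tag{12}
$$

*Thus the exponents $z=\lim\ln\tau/\ln L$, when they exist, obey*

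$$
z_A\le z_C\le z_A+a . \tag{13}
$$

*If $a=0$ and $z_A$ exists, then $z_C$ exists and equals $z_A$.*

*Proof.* There are at most $2L^d$ cubes. By (S1) and Markov's inequality, $c_p\le L^{a+2(d+1)/p}$ with probability tending to one. Since $\|M\|_8\le L^d\|Z\|_8$, we have $\Theta\le L^{q'}$ with $q'$ independent of $p\ge8$. Choosing $p$ large gives $c_p\Theta^{8/p}\le L^{a+\delta/2}$. Appendix B shows that (S2) implies $\tau_A\ge L^{2-\delta/4}$. Now apply (8). ∎

For the cubic distribution in $d=3$ the random Ising statics [5, 9] has $\alpha/\nu\approx-0.07$, so $a=0$. Hence model C has the exponent of model A for every $\gamma$ and $W$, however far the initial parameters lie from the fixed point. With the estimate of [9] this is $z=2.35(2)$.

For $\alpha>0$, (13) confines $z_C$ to a window of width $\alpha/\nu$. For the pure 3d Ising class, $z_A=2.0245(15)$ [15] and $\alpha/\nu\approx0.175$, so $z_C$ cannot exceed about 2.20. The RG prediction $2+\alpha/\nu$ lies just below this bound.

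**Conserved density.** Here $s=0$. Let $\vartheta$ be the lowest normalized eigenvector of $K$. Its eigenvalue $\kappa$ is of order $L^{-2}$. Let $\hat m$, $\hat\psi$ and $\hat E$ be the projections of $m$, $\psi$ and $E$ on $\vartheta$, with their means subtracted. Put $c=\|\hat E\|^2$. Then

$$
\hat m=\hat\psi-\gamma\hat E,\qquad\langle\hat\psi\hat m\rangle=1,\qquad\langle\hat E\hat m\rangle=-\gamma c,\qquad\|\hat m\|^2=1+\gamma^2c .
$$

By (3), $\mathcal L_C\hat m=(\kappa/W)\hat\psi$. Expanding $\langle(\hat\psi-\gamma\hat E)\,\mathcal L_C^{-1}(\hat\psi-\gamma\hat E)\rangle$ gives an exact expression for the integrated time of $\hat m$:

$$
\tau_m=\frac W\kappa\,\frac{1+2\gamma^2c}{1+\gamma^2c}+\frac{\gamma^2c}{1+\gamma^2c}\,\tau_C(\hat E). \tag{14}
$$

Next take $g=\hat E$ and $f=u+t\hat m$ in (9). The cross term in $\mathcal D_C$ vanishes, and optimizing over $t$ gives

$$
\tau_C(\hat E)\ge\tau_A(\hat E)+\gamma^2Wc/\kappa . \tag{15}
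$$

Suppose that $\gamma\ne0$, (S1) holds with $a=0$, $c=L^{o(1)}$ and $\Delta\ge L^{-q}$. Then $\Theta$ is bounded by a power of $L$, and (8), (14) and (15) give

$$
\tau_m=L^{o(1)}\max\{L^2,\ \tau_A(\hat E)\}. \tag{16}
$$

To turn (16) into a number we use dynamic scaling for model A, which is an additional assumption. For $\alpha<0$ the singular part of the energy correlation has relative weight $L^{\alpha/\nu}$ and lifetime $L^z$. Therefore

$$
z_m^{\rm int}=\max\{2,\ z+\alpha/\nu\}. \tag{17}
$$

For the cubic distribution this is about $2.28$ with the exponents of [9]. With the two-loop exponents of [4] it is $2.135$.

The value $z_m=2$ of [4] does describe the initial decay rate of $\hat m$, which equals $\kappa/[W(1+\gamma^2c)]$. It does not describe the integrated time. That time is dominated by a slow tail whose weight decreases only as $L^{-0.07}$.

**Two cases where (S1) can be proved.** The first shows that the power of $c_p$ in (8) cannot be lowered. Take $d=3$ and $U_x\equiv0$. This is the Gaussian point $\tilde v=3\gamma^2$, at which the dynamics (3) is still nonlinear. Here $\Delta=\kappa$, so $\tau_A\le CL^2$. Wick's theorem and the standard bounds on $K^{-1}$ give $\|X_b\|^2\le CL$ and $c\asymp L$. For quadratic forms of Gaussian variables, $\|X_b\|_p\le p\|X_b\|$. Equations (8), with $p=4+\ln L$, and (15) then give

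$$
C^{-1}\gamma^2WL^3\le\tau_C(\hat E)\le CL^2+C\gamma^2WL^3\ln^4L ,
$$

with $C$ depending on $n$. So the energy and, by (14), the conserved density have exponent exactly 3. This is the value listed in [4] for the fixed point I$_C$.

The second case is the pure scalar model in $d\ge4$, at or above its critical temperature. Let $\omega(t)^2=\sum_{x,y\in b}\langle\varphi_x\varphi_y\rangle_t^2$, computed with the extra weight $e^{tE_b}$, where $E_b=\sum_{x\in b}E_x$. The Griffiths and Lebowitz inequalities [16] give

$$
0\le\omega'\le\omega^2,\qquad{\rm Var}_t\,E_b\le\omega^2/2 .
$$

Hence ${\rm Var}_t\,E_b\le2\omega(0)^2$ for $|t|\le1/(2\omega(0))$. This bounds an exponential moment and yields $\|E_b-\langle E_b\rangle\|_p\le Cp\,\omega(0)$. By the infrared bound [16], $\langle\varphi_x\varphi_y\rangle\le C(1+|x-y|)^{2-d}$, so $\omega(0)^2\le C|b|\ln L$. Thus (S1) holds with $a=0$.

### 4.2. Non-asymptotic properties

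The theorem holds at every temperature and size, and it can be stated in terms of the specific heat. Let $\bar c\ge1$ bound all $\langle|\varphi_x|^2\rangle$. Let it also bound the specific heat of every cube $b$ when $\mu$ is shifted inside $b$ by at most $|b|^{-1/2}$.

Then $\ln\langle e^{tX_b}\rangle\le\bar c\,t^2/2$ for $|t|\le1$. Taking $t=\pm\bar c^{-1/2}$ gives $\|X_b\|_p\le Cp\sqrt{\bar c}$. Since $|\varphi_x|^2=\langle|\varphi_x|^2\rangle+2X_{\{x\}}$, it follows that $c_p\le Cp^2L^{2d/p}\bar c$. With $p=4+\ln(L\Theta)$, (8) becomes

$$
1\le\frac{\tau_C}{\tau_A}\le1+C\gamma^2W\,\bar c\,\ln^2(L\Theta)\Big(\ln^2L+\frac{L^2}{\tau_A}\Big). \tag{18}
$$

Three consequences bear on the effective behaviour found in [4].

First, (18) uses no property of the axes. It applies equally to the isotropic distribution, for which perturbation theory has no stable accessible fixed point.

Second, $\tau_C$ is non-decreasing in $W$ by (4) and (9), and it grows at most linearly by (18). No finite $W$ can move the exponent out of the window (13). In particular, the two-loop values $z=\pm\infty$ cannot be realized when $z_A$ is finite.

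Third, define $z^{\rm eff}(L)=\log_2[\tau(2L)/\tau(L)]$. Summing over powers of 2 gives

$$
\sum_{L_0\le L'<L}\big[z_C^{\rm eff}(L')-z_A^{\rm eff}(L')\big]=\log_2\frac{\tau_C}{\tau_A}(L)-\log_2\frac{\tau_C}{\tau_A}(L_0).
$$

So (18) bounds the net area of the additional peaks that distinguish model C from model A. If $\bar c$ is bounded, $\Theta$ is polynomial in $L$ and $\tau_A\ge L^2$, this area is at most $\log_2(1+\gamma^2W)+O(\ln\ln L)$.

## 5. Conclusion

We have bounded the model C relaxation time of a random anisotropy magnet from both sides by that of model A. The inequalities (8), (15) and (18) and the identity (14) hold without assumptions, for each sample and for all couplings. Given the static properties (S1) and (S2), they prove that the conserved density does not change the order parameter exponent when $\alpha\le0$, and raises it by at most $\alpha/\nu$ otherwise.

The static properties themselves are not proved for the three-dimensional disordered magnet, and we do not compute $z_A$. The numerical value in (17) also uses dynamic scaling for model A. The results concern integrated autocorrelation times in a sample with a surface bath. The spectral gap of model C and thermally isolated samples are not covered. For $\alpha>0$ the bounds do not determine $z_C$.

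## Appendix A. Proof of the estimate (11)

For a weight $w$ on $\Lambda$ put $\mathcal L_w=\sum_xw_x\mathcal L_x$. For a set $S$, let $\mathcal L_S$ and $\mathcal D_S$ be the sums restricted to $S$. Sums over pairs run over ordered pairs, and $x\sim y$ denotes nearest neighbours.

### A.1. Localization

For $x\ne y$, the commutator $[\nabla_x,\mathcal L_y]$ equals $-\nabla_y$ if $x\sim y$ and vanishes otherwise. Hence

$$
\langle\mathcal L_xf\,\mathcal L_yf\rangle=\|\nabla_x\nabla_yf\|^2-\mathbf 1_{x\sim y}\langle\nabla_xf\cdot\nabla_yf\rangle . \tag{A1}
$$

If $w$ is supported in $S$, symmetrizing in $x$ and $y$ gives

$$
\langle\mathcal L_{w^2}f\,\mathcal L_Sf\rangle-\|\mathcal L_wf\|^2=\tfrac12\sum_{x,y\in S}(w_x-w_y)^2\langle\mathcal L_xf\,\mathcal L_yf\rangle .
$$

Inserting (A1), we obtain

$$
\|\mathcal L_wf\|^2+\tfrac12\sum_{x,y\in S}(w_x-w_y)^2\|\nabla_x\nabla_yf\|^2\le\langle\mathcal L_{w^2}f\,\mathcal L_Sf\rangle+\tfrac12\sum_{x\sim y\in S}(w_x-w_y)^2\|\nabla_xf\|^2 . \tag{A2}
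$$

Terms with $x=y$ drop out. This is why neither the potentials $U_x$ nor the disorder appear.

Fix a side $r\ge4$. For a cube $b$, let $\rho_b(x)$ be the distance from $x$ to $b$ in the maximum norm, and define

$$
b^+=\{\rho_b\le r/4\},\qquad\chi_b=(1-4\rho_b/r)_+,\qquad\tilde\chi_b=\min\{1,(2-4\rho_b/r)_+\}.
$$

The support of $\chi_b$ and all its neighbours lie in $b^+$. The function $\tilde\chi_b$ equals 1 on $b^+$ and vanishes where $\rho_b\ge r/2$. Put

$$
Q_b=\|\mathcal L_{\chi_b}u\|^2+\sum_{x\in b^+}\ \sum_{y:\,\rho_b(y)\ge r/2}\|\nabla_x\nabla_yu\|^2 .
$$

Complete the family of all $\chi_b$ and $\tilde\chi_b$ by the weight

$$
w^{(0)}=\Big[2\cdot3^d+1-\sum_b(\chi_b^2+\tilde\chi_b^2)\Big]^{1/2}\ge1 .
$$

The squares of all these weights add up to the constant $2\cdot3^d+1$. For $x\sim y$ they satisfy $\sum_w(w_x-w_y)^2\le Cr^{-2}$. Sum (A2) over the family, with $S=\Lambda$ and $f=u$. All terms on the left are non-negative and $\|\mathcal Lu\|\le\|g\|$, so

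$$
\sum_bQ_b\le C\big(\|g\|^2+r^{-2}\mathcal D(u)\big). \tag{A3}
$$

### A.2. Two separated cubes

Call two cubes of side $r$ *separated* if they are distinct and do not touch, even at a corner. Let $b$ and $b'$ be separated, and write $\chi=\chi_b$, $\chi'=\chi_{b'}$. The sets $b^+$ and $b'^+$ are at distance at least 3. Therefore $\nabla_x$ and $\mathcal L_x$ for $x\in b^+$ commute with $\nabla_y$ and $\mathcal L_y$ for $y\in b'^+$. Define

$$
A=\sum_{x\in b^+,\,y\in b'^+}\|\nabla_x\nabla_yu\|^2,\qquad Y=\sum_y\chi_y'^2\|\mathcal L_\chi\nabla_yu\|^2,\qquad Y'=\sum_x\chi_x^2\|\mathcal L_{\chi'}\nabla_xu\|^2 .
$$

Since $\rho_b\ge r/2$ on $b'^+$, we have $A\le Q_b$.

**Lemma 1.** $Y+Y'\le32d\,r^{-2}A$.

*Proof.* The operator $T=\mathcal L_{\chi^2}\mathcal L_{\chi'^2}$ is symmetric and non-negative. Since $g$ is additive, $\mathcal L_yg$ depends only on the spins at $y$ and its neighbours. Thus $Tg=0$, and

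$$
\langle Tu\,\mathcal Lu\rangle=\langle Tu\,(g-su)\rangle=-s\langle u\,Tu\rangle\le0 .
$$

Split $\mathcal L$ into $\mathcal L_{b^+}$, $\mathcal L_{b'^+}$ and the rest. A site $x''$ outside $b^+\cup b'^+$ is adjacent to neither support. It contributes

$$
\sum_{x,y}\chi_x^2\chi_y'^2\,\|\nabla_{x''}\nabla_x\nabla_yu\|^2\ge0 .
$$

For the first part, apply (A2) with $S=b^+$ and $w=\chi$ to the components of $\nabla_yu$. Since $|\chi_x-\chi_{x'}|\le4/r$ for neighbours,

$$
\langle Tu\,\mathcal L_{b^+}u\rangle=\sum_y\chi_y'^2\,\langle\mathcal L_{\chi^2}\nabla_yu\cdot\mathcal L_{b^+}\nabla_yu\rangle\ge Y-16d\,r^{-2}A .
$$

In the same way the second part is at least $Y'-16d\,r^{-2}A$. Adding the three parts proves the lemma. ∎

Let $F$ be a bounded smooth function of the spins in $b$, with derivatives of polynomial growth, and put

$$
e[F]=\sum_{x\in b}\nabla_xF\cdot\nabla_xu .
$$

Let $F'$ be such a function for $b'$.

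**Lemma 2.**

$$
|\langle e[F]\,e[F']\rangle|\le C\,\|F\|_\infty\|F'\|_\infty\Big(Q_b+Q_{b'}+r^{-2}\mathcal D_{b^+}(u)+r^{-2}\mathcal D_{b'^+}(u)\Big).
$$

*Proof.* We may insert $\chi_x$ in $e[F]$, because $\chi=1$ on $b$ and $\nabla_xF=0$ elsewhere. The same holds for $F'$. For $x\in b^+$ and $y\in b'^+$ we have $\nabla_xF\otimes\nabla_yF'=\nabla_x\nabla_y(FF')$. Integrating by parts in $\varphi_x$ and in $\varphi_y$ gives $\langle e[F]e[F']\rangle=\langle FF'\,\Xi\rangle$, where

$$
\Xi=\mathcal L_\chi u\;\mathcal L_{\chi'}u+\sum_{x,y}\chi_x\chi'_y|\nabla_x\nabla_yu|^2-\sum_y\chi'_y\nabla_yu\cdot\mathcal L_\chi\nabla_yu-\sum_x\chi_x\nabla_xu\cdot\mathcal L_{\chi'}\nabla_xu .
$$

By the Cauchy–Schwarz inequality,

$$
\langle|\Xi|\rangle\le\sqrt{Q_bQ_{b'}}+A+\sqrt{\mathcal D_{b'^+}(u)\,Y}+\sqrt{\mathcal D_{b^+}(u)\,Y'} .
$$

Now use $2\sqrt{\mathcal DY}\le r^{-2}\mathcal D+r^2Y$, Lemma 1 and $A\le Q_b$. ∎

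### A.3. Large energy fluctuations

The block energies are unbounded, so we shall truncate them at the level

$$
R=2\|Z\|_p\,\Theta^{4/p}.
$$

**Lemma 3.** $\mathcal B:=\langle\mathbf 1_{Z>R}\,Z^2|\nabla u|^2\rangle\le6R^2\|g\|^2$, where $|\nabla u|^2=\sum_x|\nabla_xu|^2$.

*Proof.* The semigroup $e^{-t\mathcal L}$ contracts $L^8$, and on functions of zero mean it decays at rate $\Delta$ in $L^2$. Hölder's inequality gives $\|e^{-t\mathcal L}g\|_4\le e^{-\Delta t/3}\|g\|_8$. Hence both $\|u\|_4$ and $\|g\|_4$ are at most $\Theta\|g\|$.

We have $|\nabla X_b|^2=|b|^{-1}\sum_{x\in b}|\varphi_x|^2\le Z^2$, so $|\nabla Z|\le Z$ almost everywhere. Put $\zeta=(2Z-R)_+$. Then $\zeta\ge Z$ where $Z>R$, and both $\zeta$ and $|\nabla\zeta|$ are at most $2Z\mathbf 1_{Z>R/2}$. Integration by parts gives

$$
\langle\zeta^2|\nabla u|^2\rangle=\langle\zeta^2u\mathcal Lu\rangle-2\langle\zeta u\,\nabla\zeta\cdot\nabla u\rangle\le\langle\zeta^2ug\rangle+\tfrac12\langle\zeta^2|\nabla u|^2\rangle+2\langle u^2|\nabla\zeta|^2\rangle .
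$$

Therefore

$$
\mathcal B\le\big\langle Z^2\mathbf 1_{Z>R/2}\,(8|ug|+16u^2)\big\rangle\le24\,\Theta^2\|g\|^2\,\langle Z^4\mathbf 1_{Z>R/2}\rangle^{1/2}.
$$

For $p\ge4$ the last average is at most $(R/2)^4(2\|Z\|_p/R)^p=(R/2)^4\Theta^{-4}$. ∎

Choose a smooth function $\sigma$ with $\sigma(t)=t$ for $|t|\le R$, $|\sigma|\le2R$, $0\le\sigma'\le1$, and $\sigma'$ of compact support. Put

$$
F_b=|b|^{1/2}\sigma(X_b),\qquad e_b=\sum_{x\in b}e_x .
$$

Then $\|F_b\|_\infty\le2R|b|^{1/2}$ and $e[F_b]=\sigma'(X_b)\,e_b$. In particular $e[F_b]=e_b$ wherever $Z\le R$.

### A.4. Summation over scales

Let $B$ run over the cubes of side $l$. Call two sites *near* if their cubes of side 4 are not separated. Each site is near at most $12^d$ sites.

Any other pair of sites in $B$ lies in exactly one product $b\times b'\subset B\times B$ of separated cubes, of side $r$ with $4\le r<l$, whose parent cubes are not separated. Each $b$ has at most $6^d$ such partners.

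Expand $e_B^2$ according to this decomposition. Where $Z\le R$, the near pairs contribute at most $12^dR^2|\nabla u|^2$ in total, and $e_be_{b'}=e[F_b]e[F_{b'}]$. Where $Z>R$, the near pairs and the truncation errors together contribute at most

$$
\sum_B\Big(\sum_{x\in B}|e_x|\Big)^2\le l^dZ^2|\nabla u|^2 .
$$

Hence

$$
\sum_B\langle e_B^2\rangle\le12^dR^2\mathcal D(u)+l^d\mathcal B+\sum_{4\le r<l}\ \sum_{(b,b')}\big|\langle e[F_b]e[F_{b'}]\rangle\big| .
$$

By Lemma 2 and (A3), the pairs of side $r$ contribute at most $CR^2r^d(\|g\|^2+r^{-2}\mathcal D(u))$. For $d\ge3$ the sum over $r$ is geometric. With Lemma 3 we get

$$
l^{2-d}\sum_B\langle e_B^2\rangle\le CR^2\big(\mathcal D(u)+l^2\|g\|^2\big). \tag{A4}
$$

The last step is the multiscale Poincaré inequality (see [17]). Let $P_l$ average over the cubes of side $l$, and let $|\cdot|$ be the Euclidean norm on $\mathbb R^\Lambda$. For any $f\in\mathbb R^\Lambda$,

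$$
(e,f)=\sum_{l<L}\big(P_le,(1-P_{2l})f\big)+(P_Le,f).
$$

The Poincaré inequality in cubes gives $|(1-P_{2l})f|\le Cl\,(f,Kf)^{1/2}$. The boundary condition gives $|f|\le CL\,(f,Kf)^{1/2}$. Taking the supremum over $f$,

$$
(e,K^{-1}e)^{1/2}\le C\sum_{l\le L}l\,|P_le|,\qquad|P_le|^2=l^{-d}\sum_Be_B^2 .
$$

Minkowski's inequality and (A4) now yield

$$
\langle(e,K^{-1}e)\rangle^{1/2}\le CR\big(\mathcal D(u)^{1/2}\ln L+L\|g\|\big).
$$

Since $R^2=4c_p\Theta^{8/p}$, this is (11). ∎

## Appendix B. Lower bound on the model A time

This is a version of the bound $z\ge2$ of [11] for the integrated time. We prove it by the Davies–Gaffney method of exponential weights.

Fix $t\ge1$ and a cube $b$ of side $r$. Put $f_{t'}=e^{-t'\mathcal L}M_b$, $w=e^{\rho_b/\sqrt t}$ and

$$
\Phi(t')=\sum_xw_x^2\|\nabla_xf_{t'}\|^2 .
$$

For neighbours, $|w_x-w_y|\le2w_x/\sqrt t$. Hence (A2) gives

$$
\Phi'=-2\langle\mathcal L_{w^2}f_{t'}\,\mathcal Lf_{t'}\rangle\le(8d/t)\,\Phi .
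$$

Since $\Phi(0)=r^d$, we have $\Phi(t')\le e^{8d}r^d$ for $t'\le t$. If $b'$ is separated from $b$, it follows that

$$
\langle M_{b'}(1-e^{-t\mathcal L})M_b\rangle=\int_0^t\sum_{y\in b'}\langle\nabla_yM_{b'}\cdot\nabla_yf_{t'}\rangle\,dt'\le t\,r^de^{4d-r/\sqrt t}.
$$

For the other pairs of cubes the left side is at most $\|M_b\|\|M_{b'}\|$. Summing over all pairs,

$$
\|M\|^2-\langle Me^{-t\mathcal L}M\rangle\le3^d\sum_b\|M_b\|^2+t\,L^{2d}e^{4d-r/\sqrt t}.
$$

Take $r$ as in (S2) and $\sqrt t=r/[(2d+3)\ln L]$. The last term is then at most $e^{4d}/L$. By (S2), the normalized autocorrelation at time $t$ exceeds $1/2$ with probability tending to one. It decreases in time and $st\le1$, so $\tau_A\ge t/(2e)$. As $\delta$ in (S2) is arbitrary, $\tau_A\ge L^{2-\delta'}$ for every $\delta'>0$. ∎
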